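\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}
\theoremstyle{definition}\newtheorem{remark}{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\DeclareMathOperator{\tors}{tors}

\begin{document}

\title[Torsion over sextic fields: a short proof]{A short proof of a theorem of Daniels and Gonz\'alez-Jim\'enez on torsion over sextic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11G05; Secondary: 14H52}
\keywords{Elliptic curves, torsion subgroup, sextic fields, quadratic twists.}

\begin{abstract}
Forty-four groups occur infinitely often as torsion subgroups of elliptic curves over sextic fields. Daniels and Gonz\'alez-Jim\'enez determined which of them come from a curve defined over $\Q$, and which come from infinitely many such curves. We deduce their theorem by hand from known results on rational isogenies and on torsion in degrees $2$ and $3$. The proof needs no tables of Galois images and no separate treatment of complex multiplication.
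\end{abstract}

\maketitle

\section{Introduction}

By the Mordell--Weil theorem, an elliptic curve $E$ has only finitely many torsion points over a number field $K$. They form a group $\Z/m\Z\times\Z/n\Z$ with $m\mid n$, which we abbreviate to $(m,n)$, or to $(n)$ when $m=1$. This article concerns the case $d=6$ of the following problem.

\begin{question}
Which groups are of the form $E(K)_{\tors}$ with $E$ defined over $\Q$ and $[K:\Q]=d$, and how often does each occur?
\end{question}

We use the notation of \cite{DGJ}.
\begin{itemize}
\item $\Phi(d)$ consists of the groups $E(K)_{\tors}$ with $[K:\Q]=d$ and $E$ defined over $K$. Requiring $E$ to be defined over $\Q$ gives the subset $\Phi_\Q(d)$.
\item $\Phi^\infty(d)$ and $\Phi_\Q^\infty(d)$ consist of the groups that occur, in these two senses, for infinitely many $j$-invariants.
\item $\Phi_\Q^\star(d)=\Phi_\Q(d)\cap\Phi^\infty(d)$.
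\item $J_\Q(d)$ consists of the rational numbers $j(E)$ for which $E(K)_{\tors}\notin\Phi^\infty(d)$ with $[K:\Q]=d$. It is finite, because $\Phi(d)$ is finite by Merel's theorem \cite{Merel}.
\end{itemize}

Mazur \cite{Mazur} answered the question for $d=1$. For $d=2,3$, Najman \cite[Theorems 1 and 2]{Najman} proved that
\begin{align}
\Phi_\Q(2)={}&\{(n): n=1,\dots,10,12,15,16\}\cup\{(2,2n): n=1,\dots,6\}\label{quad}\\
&\cup\{(3,3),(3,6),(4,4)\},\notag\\
\Phi_\Q(3)={}&\{(n): n=1,\dots,10,12,13,14,18,21\}\label{cub}\\
&\cup\{(2,2n): n=1,2,3,4,7\},\notag
\end{align}
and that
\begin{equation}\label{inf}
\Phi^\infty_\Q(2)=\Phi_\Q(2)\setminus\{(15)\},\qquad \Phi^\infty_\Q(3)=\Phi_\Q(3)\setminus\{(21)\}.
\end{equation}
In degree $6$, Derickx and Sutherland \cite[Theorem 1.1]{DS} showed that
\begin{align}
\Phi^\infty(6)={}&\{(n): n\le 30,\ n\ne 23,25,29\}\cup\{(2,2n): n\le 10\}\label{six}\\
&\cup\{(3,3n): n\le 4\}\cup\{(4,4),(4,8),(6,6)\}.\notag
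\end{align}
Starting from this list, Daniels and Gonz\'alez-Jim\'enez \cite[Theorem 1]{DGJ} obtained the result that we reprove here.

\begin{theorem}\label{main}
We have
\begin{align*}
\Phi_\Q^\star(6)={}&\{(n): n=1,\dots,21,\ n\neq 11,17,19,20\}\cup\{(30)\}\\
&\cup\{(2,2n): n=1,\dots,7,9\}\cup\{(3,3n): n=1,\dots,4\}\cup\{(4,4),(6,6)\}
\end{align*}
and $\Phi_\Q^\infty(6)=\Phi_\Q^\star(6)\setminus\{(15),(21),(30)\}$. Let $E/\Q$ be an elliptic curve, $K$ a sextic field and $H=E(K)_{\tors}$. Then $H\in\Phi_\Q^\star(6)$ whenever $j(E)\notin J_\Q(6)$, and the following hold.
\begin{enumerate}
\item[(i)] If $H=(21)$, then $j(E)$ is one of
\begin{equation}\label{j21}
\frac{3^3\cdot5^3}{2},\qquad -\frac{3^2\cdot5^3\cdot101^3}{2^{21}},\qquad -\frac{3^3\cdot5^3\cdot383^3}{2^7},\qquad -\frac{3^2\cdot5^6}{2^3}.
\end{equation}
\item[(ii)] If $H=(15)$, then $E$ is \texttt{50a3}, \texttt{50a4}, \texttt{50b1}, \texttt{50b2}, \texttt{450b3} or \texttt{450b4}.
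\item[(iii)] If $H=(30)$, then $E$ is \texttt{50a3}, \texttt{50b1}, \texttt{50b2} or \texttt{450b4}.
\end{enumerate}
\end{theorem}

Most of the work lies in excluding twelve of the groups in \eqref{six}. The proof in \cite{DGJ} uses the classifications of mod $p$ and $2$-adic Galois images \cite{Zywina,RZB}, the possible degrees of points of prime order \cite{GJN}, and the list of torsion groups of CM curves \cite{CCRS}. For $(20)$ and $(28)$ it finds the rational points on two curves of genus $3$. For $(27)$ it searches through $687$ subgroups of $\operatorname{GL}_2(\Z/27\Z)$ and arrives at curves of genus $2$ and $4$.

The whole of $\Phi_\Q(6)$ has since been determined by Gu\v zvi\'c \cite{Guzvic} and Ad\v zaga--Gu\v zvi\'c \cite{AG}. Their proof uses similar tools and takes the exclusion of $(20)$, $(26)$ and $(28)$ from \cite{DGJ}. Najman \cite{Najman6} has recently determined $\Phi(6)$, but this does not exclude any of the twelve groups, since they all belong to $\Phi(6)$.

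Our proof replaces the classifications and computations of \cite{DGJ} by four short arguments.
\begin{itemize}
\item Counting the lines met by an orbit of at most six points produces the rational isogenies that we need (Lemma \ref{lines}).
\item The Weil pairing controls points of order $4$ and $8$ when $E(\Q)[2]=0$ (Lemma \ref{frame}).
\item Two ray class groups of $\Q(i)$ take the place of the curves of genus $3$ (Lemma \ref{ram}).
\item If $H=(27)$, then a quadratic twist of $E$ has a point of order $27$ and degree at most $3$ (Proposition \ref{odd}).
\end{itemize}
Apart from textbook facts and the labels of six curves, we use only the results of Merel, Najman and Derickx--Sutherland stated above and the theorems in Section \ref{known}. Some of these were proved with a computer, but the deduction from them needs none. All are also inputs to \cite{DGJ}, where Theorem \ref{suth} enters as one case of \cite{Zywina}.

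\begin{remark}
The arXiv version of \cite{DGJ} has the misprint $382$ for $383$ in \eqref{j21}. That paper also has a second theorem, which sorts the groups of Theorem \ref{main} according to $E(\Q)_{\tors}$. We neither use nor reprove that refinement.
\end{remark}

\subsubsection*{Notation}
Throughout, $E/\Q$ is an elliptic curve with discriminant $\Delta$, $K$ is a sextic field, $H=E(K)_{\tors}$, and $H_p$ is the $p$-primary part of $H$. We write $G_k=\Gal(\Qbar/k)$. The \emph{degree} of a point $P$ is $[\Q(P):\Q]$, the size of its $G_\Q$-orbit. A subgroup of $E(\Qbar)$ is \emph{rational} if it is $G_\Q$-stable, and $E$ has a \emph{rational $n$-isogeny} if it has a rational cyclic subgroup of order $n$. Curve labels are those of Cremona \cite{Cremona}.

\section{Background Material}

\subsection{Results from the Literature}\label{known}

\begin{theorem}[Mazur \cite{Mazur}, Kenku \cite{Kenku}; see {\cite[Table 4]{Lozano}}]\label{isog}
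If $E$ has a rational $n$-isogeny, then $n\le19$ or $n\in\{21,25,27,37,43,67,163\}$. If $n=21$, then $j(E)$ is listed in \eqref{j21}.
\end{theorem}

If $C$ and $C'$ are rational cyclic subgroups of orders $a$ and $b$ with $C\cap C'=0$, then $E/C\to E\to E/C'$ is a rational $ab$-isogeny. As $49$ and $45$ do not occur, $E$ has at most one rational subgroup of order $7$, and a curve with a rational $5$-isogeny has at most one of order $3$.

\begin{theorem}[Sutherland {\cite[Theorem 2]{Sutherland}}]\label{suth}
If $E$ has no rational $7$-isogeny, but its reduction at every prime of good reduction has a $7$-isogeny over the residue field, then $j(E)=3^3\cdot5\cdot7^5/2^7$.
\end{theorem}

This case of Sutherland's theorem comes down to the fact that the elliptic curve \texttt{49a3} has exactly two rational points \cite[\S3]{Sutherland}.

\begin{theorem}[Najman {\cite[Theorem 2(c)]{Najman}}]\label{fifteen}
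The elliptic curves over $\Q$ with a point of order $15$ over a quadratic field are \texttt{50b1} and \texttt{50a3}, over $\Q(\sqrt5)$, and \texttt{50b2} and \texttt{450b4}, over $\Q(\sqrt{-15})$.
\end{theorem}

Those with a rational point of order $5$ are \texttt{50b1} and \texttt{50b2}. Their discriminants and twists are as follows \cite{Cremona}.
\begin{equation}\label{twists}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
\text{curve}&\Delta&\text{twist by }5&\text{twist by }{-15}\\\hline
\texttt{50b1}&-2\cdot20^2&\texttt{50a3}&\texttt{450b3}\\
\texttt{50b2}&-2\cdot640^2&\texttt{50a4}&\texttt{450b4}
\end{array}
\end{equation}

\begin{theorem}[see {\cite[Table 3]{Kubert}}]\label{kubert}
Each of $(9)$, $(12)$ and $(2,6)$ belongs to $\Phi^\infty(1)$.
\end{theorem}

\subsection{Subfields, Characters and Twists}\label{basic}
We use the following elementary facts freely.

Since $4\nmid6$, the field $K$ has at most one quadratic subfield. We call it $F$, and put $F=\Q$ if there is none. Any two cubic subfields $L\ne L'$ of $K$ are isomorphic. Indeed, a generator of $L'$ has degree $2$ over $L$, so its cubic minimal polynomial over $\Q$ has a root in $L$. If $K$ is Galois over a subfield $k$, for instance a cubic one, then all the groups $H_p$ and $nH$ are $G_k$-stable.

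By the Weil pairing, the determinant of $G_\Q$ on $E[n]$ is the cyclotomic character, which maps onto $(\Z/n\Z)^\times$. The sign of the permutation action on the three points of order $2$ is the character of $\Q(\sqrt\Delta)$.

On a rational subgroup $\langle P\rangle$ of prime order $p$, the group $G_\Q$ acts by a character $\psi\colon G_\Q\to\F_p^\times$. The extension $\Q(P)/\Q$ is then cyclic, of degree equal to the order of $\psi$.

Twisting $E$ by a character $\varepsilon\colon G_\Q\to\{\pm1\}$ multiplies the Galois action on its points by $\varepsilon$. This preserves the rational subgroups, the module $E[2]$, and $\Delta$ modulo squares. It also preserves $E(K)$ when $\varepsilon$ is trivial on $G_K$.

\subsection{Points of Odd Prime Order}
For curves without CM, a version of the next lemma is read off from the tables of Galois images in \cite[Lemma 5]{DGJ}. We prove it directly.

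\begin{lemma}\label{lines}
Let $P\in H$ have odd prime order $p$.
\begin{enumerate}
\item[(a)] If $p=3$, then $E$ has a rational $3$-isogeny.
\item[(b)] If $p\ge5$ and $\langle P\rangle$ is not rational, then $p=7$, the group $\langle P\rangle$ has exactly two conjugates, and $E$ has no rational $2$- or $3$-isogeny.
\item[(c)] If $p=5$, then $P\in E(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the image of $G_\Q$ in $\Aut(E[p])$ and let $\Omega$ be the orbit of $P$. It meets some number $m$ of lines of $E[p]$, each in the same number $r$ of points, and $mr\mid6$. The stabilizer of one of these lines acts on it through the subgroup $\mu_r\subseteq\F_p^\times$ of order $r$. In (a) and (b) we may assume $m>1$.

(a) There are four lines in $E[3]$. If $m=3$, the remaining line is rational. If $m=2$, then $r$ divides both $3$ and $2$. So $\Omega$ consists of two independent points, and their sum is a rational point of order $3$.

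(b) Suppose $m=3$, so that $r\le2$. An element of $\Gamma$ that preserves each of the three lines is a scalar $\pm1$. Hence the determinant factors through a subgroup of $S_3$. This is impossible, as its image is cyclic of order $p-1\ge4$.

Suppose $m=6$. Any two points of $\Omega$ form a basis, so $\Gamma\subseteq S_6$ and the stabilizer of $P$ acts freely on the other five points. Thus $|\Gamma|$ is $6$ or $30$. A group of order $30$ has an element of order $15$ and $S_6$ does not, so $|\Gamma|=6$. Surjectivity of the determinant gives $p=7$ and $\Gamma\cong\F_7^\times$. Since $X^6-1$ has six roots in $\F_7$, the group $\Gamma$ is diagonalizable. So $E$ has two rational subgroups of order $7$, which is impossible.

Therefore $m=2$ and $r\mid3$. In a basis taken from $\Omega$, every element of $\Gamma$ is diagonal or antidiagonal, with nonzero entries $a,b\in\mu_r$. Its determinant $\pm ab$ is a sixth root of unity, so $p=7$. Its eigenvalues, $a,b$ or $\pm\sqrt{ab}$, lie in $\F_7$ because $r$ is odd. Applying this to Frobenius elements, we see that every good reduction of $E$ has a $7$-isogeny (in characteristic $7$, take the Frobenius isogeny). But $E$ has no rational subgroup of order $7$: as $|\Gamma|$ divides $18$, Maschke's theorem would supply a second one. By Theorem \ref{suth}, $j(E)=3^3\cdot5\cdot7^5/2^7$.

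A curve with a rational $2$-isogeny has $j=256(t+1)^3/t$ for some $t\in\Q^\times$. The $5$-adic valuation of such a number, if nonzero, is negative or divisible by $3$, whereas $v_5(j(E))=1$. Next, $j(E)\equiv5\pmod{13}$, which is the supersingular invariant in characteristic $13$ and differs from $0$ and $1728$. So a quadratic twist of $E$ has good reduction at $13$ with Frobenius polynomial $X^2+13$. This is irreducible modulo $3$, so there is no rational $3$-isogeny.

(c) By (b), $\langle P\rangle$ is rational, so the degree of $P$ divides both $4$ and $6$.
\end{proof}

\section{Proofs of the Auxiliary Results}

The twelve groups are excluded in Propositions \ref{odd} and \ref{even}. The first of these reduces to the cubic case by twisting.

\begin{proposition}\label{odd}\leavevmode
\begin{enumerate}
\item[(a)] The order of $H$ is prime to $11$, $17$ and $19$.
\item[(b)] $H\ne(27)$.
\end{enumerate}
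\end{proposition}

\begin{proof}
By \eqref{quad} and \eqref{cub}, no elliptic curve over $\Q$ has a point of order $11$, $17$, $19$ or $27$ and degree at most $3$. In each case we construct such a point.

(a) Let $P\in H$ have order $11$, $17$ or $19$. By Lemma \ref{lines}, $G_\Q$ acts on $\langle P\rangle$ by a character $\psi$, and $\psi^6=1$. On the twist by $\psi^3$ the character becomes $\psi^4$, so there $P$ has degree $1$ or $3$.

(b) Suppose $H=\langle P\rangle$ has order $27$, so that $P$ has degree $6$. Let $\Gamma$ be the image of $G_\Q$ in $\Aut(E[27])$. By Lemma \ref{lines} there is a rational subgroup $C$ of order $3$. The actions on $C$ and $E[3]/C$ define a homomorphism
\[
\delta\colon\Gamma\to\{\pm1\}^2,
\]
whose kernel $N$ is a $3$-group. The six conjugates of $P$ split into $N$-orbits of a common $3$-power size, and the number of these orbits divides $4$. So there are two, each of size $3$. Let $O$ be the one containing $P$. Its stabilizer in $G_\Q$ has index $2$ and contains $G_K$. Hence $F$ is quadratic and this stabilizer is $G_F$. Let $\varepsilon$ be the character of $F$.

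Assume first that $\delta$ is onto, and choose $g$ with $\delta(g)=(-1,-1)$. Then $-g$ has $3$-power order, so a power of $g$ equals $-1$. Since $|O|$ is odd, $-O\neq O$, and so $-O$ is the other $N$-orbit. Thus $\sigma O=\varepsilon(\sigma)O$ for all $\sigma\in G_\Q$. On the twist by $\varepsilon$ the set $O$ is Galois stable, and $P$ has degree at most $3$.

Assume now that $\delta$ is not onto. Then $N$ has index $2$ and is the image of $G_F$. A subgroup of index $3$ in a $3$-group is normal, so $K=\Q(P)$ is a cyclic cubic extension of $F$. The group $\Gal(K/F)$ acts on $H$ through $\{1,10,19\}\subseteq(\Z/27\Z)^\times$, and hence fixes $3P$. Therefore $E(F)_{\tors}=\langle3P\rangle$, and $\Gal(F/\Q)$ acts on this group by $\pm1$. After twisting by $\varepsilon$ if necessary, which does not change $H$, we may assume that $3P\in E(\Q)$. Now $G_\Q$ permutes the nine points of $P+E[3]$, all of order $27$. Six of them are the conjugates of $P$, so the other three have degree at most $3$.
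\end{proof}

For the remaining groups we need two lemmas on curves without rational $2$-torsion. The first extends, from points to subgroups, a result of Najman \cite[\S4]{Najman} on points of order $4$ and $8$ over cubic fields.

\begin{lemma}\label{frame}
Suppose that $E(\Q)[2]=0$ and that $E$ has a $G_L$-stable cyclic subgroup of order $n\in\{4,8\}$, where $L$ is a cubic field. Then $n=4$ and $-\Delta$ is a square in $\Q$.
\end{lemma}

\begin{proof}
The subgroup has at most three conjugates, and $G_\Q$ permutes the points of order $2$ transitively. So there are exactly three conjugates $C_1,C_2,C_3$, one through each point of order $2$, and $E[n]$ is the direct sum of any two. By decomposing a generator of $C_3$ in $C_1\oplus C_2$ we obtain generators $P_i$ of $C_i$ with
\[
P_1+P_2+P_3=0.
\]
Every relation among the $P_i$ over $\Z/n\Z$ is a multiple of this one.

For $\sigma\in G_\Q$ write $\sigma P_i=u_iP_{\pi(i)}$, with $\pi\in S_3$ and $u_i\in(\Z/n\Z)^\times$. Applying $\sigma$ to the relation shows that the $u_i$ have a common value $u$. Since $u^2=1$, the determinant of $\sigma$ on $E[n]$ is $u^2\operatorname{sgn}(\pi)=\operatorname{sgn}(\pi)$. For $n=8$ this contradicts surjectivity. For $n=4$ it says that $\Q(i)=\Q(\sqrt\Delta)$.
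\end{proof}

Discriminant conditions like those in the next lemma are handled in \cite{GGT} and \cite[\S5]{Najman} by finding the rational points on explicit curves. We apply class field theory to the $2$-division field instead, a method used by Ogg \cite{Ogg} and Setzer \cite{Setzer} to study curves of given conductor.

\begin{lemma}\label{ram}
Suppose that $E(\Q)[2]=0$ and that $E(\Q)$ has a point of order $p\in\{5,7\}$. Then $-\Delta$ is not a square in $\Q$. If $p=5$, then $\Delta$ is not a square either.
\end{lemma}

\begin{proof}
Assume that $\Delta$ or $-\Delta$ is a square, and put $k=\Q(i)$. Over $k$ the $2$-division cubic is irreducible with square discriminant, so $M=k(E[2])$ is a cyclic cubic extension of $k$.

Let $\ell\nmid2p$ be a prime. If $E$ had additive reduction at $\ell$, then $E(\Q_\ell)$ would have a pro-$\ell$ subgroup of index at most $4$ \cite[Chapter VII]{Silverman}, and hence no point of order $p$. So the reduction is good or multiplicative. Inertia at $\ell$ therefore acts unipotently on $E[2]$, that is, through a group of order at most $2$. It follows that $M/k$ is unramified outside $2p$. It is tamely ramified, since $3\nmid2p$.

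Thus $M$ lies in the ray class field of $k$ of modulus $(1+i)p$. As $k$ has class number one, the ray class group is a quotient of
\[
\bigl(\Z[i]/(1+i)p\bigr)^\times\cong
\begin{cases}
\Z/4\Z\times\Z/4\Z&\text{if }p=5,\\
\Z/48\Z&\text{if }p=7.
\end{cases}
\]
So $p=7$, and there is only one possibility for $M$, namely $k(\zeta_7+\zeta_7^{-1})$. This field is abelian over $\Q$. Hence $\Gal(\Q(E[2])/\Q)$ is cyclic of order $3$, and it is $\Delta$, not $-\Delta$, that is a square.
\end{proof}

Part (a) of the next proof is close to arguments in \cite[Proposition 6]{DGJ}. Part (d) follows the plan of the cubic case in \cite[\S5]{Najman}.

\begin{proposition}\label{even}
The group $H$ is none of
\[
(20),\quad(24),\quad(26),\quad(28),\quad(2,16),\quad(2,20),\quad(4,8).
\]
\end{proposition}

\begin{proof}
Suppose that $H$ is one of these groups.

(a) \emph{The case $E(\Q)[2]\ne0$.} The image of $G_\Q$ in each $\Aut(E[2^s])$ is a $2$-group. So the points of $H_2$ have degree at most $2$, and $H_2=E(F)[2^\infty]$ is a rational subgroup. If $H$ is $(20)$, $(2,16)$, $(2,20)$ or $(4,8)$, then Lemma \ref{lines}(c) gives $H\subseteq E(F)$, contrary to \eqref{quad}. If $H$ is $(24)$, $(26)$ or $(28)$, then Lemma \ref{lines} gives a rational isogeny of degree $3$, $13$ or $7$; the exception for $7$ does not arise, as $E$ has a rational $2$-isogeny. Together with $H_2$ this gives a rational isogeny of degree $24$, $26$ or $28$, contrary to Theorem \ref{isog}.

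\smallskip
From now on $E(\Q)[2]=0$. A point of order $2$ in $H$ generates a cubic subfield $L\subseteq K$, and the groups $H_p$ and $nH$ are $G_L$-stable.

\smallskip
(b) \emph{The groups $(24)$ and $(2,16)$.} Here $3H$, respectively $2H$, is cyclic of order $8$, contrary to Lemma \ref{frame}.

\smallskip
(c) \emph{The groups $(4,8)$ and $(2,20)$.} Here $4H$, respectively $10H$, has order $2$. It cannot be rational, so $K/\Q$ is not Galois. Since $L\subseteq\Q(E[2])\subseteq K$, it follows that $L=\Q(E[2])$ is Galois and $\Delta$ is a square. It also follows that $F=\Q$, for otherwise $K=LF$ would be Galois. For $H=(4,8)$ this is impossible, because $i\in K$ by the Weil pairing. For $H=(2,20)$, Lemma \ref{lines}(c) gives a rational point of order $5$, contrary to Lemma \ref{ram}.

\smallskip
(d) \emph{The groups $(20)$, $(26)$ and $(28)$.} As $H$ is cyclic, $E[2]\not\subseteq E(L)$, so $L/\Q$ is not Galois. By Section \ref{basic}, no cubic subfield of $K$ is Galois. Let $P\in H$ have order $p=5$, $13$ or $7$ respectively. The group $\langle P\rangle=H_p$ is $G_L$-stable, so it has one or three conjugates, and by Lemma \ref{lines}(b) it is rational. The cyclic field $\Q(P)$ can have no cubic subfield, so $P\in E(F)$. By \eqref{quad} this excludes $(26)$. In the other two cases we twist by the character of $\langle P\rangle$, which does not change $H$, and obtain $P\in E(\Q)$. Then $-\Delta$ is a square by Lemma \ref{frame} applied to $H_2$, and is not a square by Lemma \ref{ram}.
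\end{proof}

We turn to the three groups that occur for finitely many $j$-invariants.

\begin{theorem}\label{finite}
Assertions {\rm(i)}, {\rm(ii)} and {\rm(iii)} of Theorem \ref{main} hold.
\end{theorem}

\begin{proof}
(i) Lemma \ref{lines}(a) gives a rational $3$-isogeny, and then Lemma \ref{lines}(b) gives a rational $7$-isogeny. Apply Theorem \ref{isog} with $n=21$.

(ii) Let $H$ be $(15)$ or $(30)$. By Lemma \ref{lines}, $G_\Q$ acts on $H_5$ by a character $\varepsilon$ of $\Gal(F/\Q)$. Let $A$ be the twist of $E$ by $\varepsilon$, and identify $H$ with $A(K)_{\tors}$. Then $A$ has a rational point of order $5$ and a rational subgroup $C$ of order $3$. Hence it has a point of order $15$ over a quadratic field. By Theorem \ref{fifteen}, either $A$ is \texttt{50b1} and $\Q(C)=\Q(\sqrt5)$, or $A$ is \texttt{50b2} and $\Q(C)=\Q(\sqrt{-15})$. Here $\Q(C)$ is the field generated by the points of $C$.

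The product of the characters of $C$ and $A[3]/C$ is the character of $\Q(\sqrt{-3})$. So in both cases these two characters belong to $\Q(\sqrt5)$ and $\Q(\sqrt{-15})$, in some order. Since $A(K)[3]\ne0$, one of them is trivial on $G_K$, and $F$ is one of these two fields. Thus $E$ is $A$ or its twist by $5$ or $-15$. These are the six curves in \eqref{twists}.

(iii) It remains to exclude $H=(30)$ when $E$ is \texttt{450b3} or \texttt{50a4}. In these cases $F\ne\Q(C)$, so $H_3\neq C$. As $C$ is the only rational line in $A[3]$, the other three lines are conjugate. The stabilizer of the line $H_3$ therefore defines a cubic subfield $L'\subseteq K$. An automorphism preserving all three lines is a scalar and has determinant $1$, so the Galois closure of $L'$ contains $\sqrt{-3}$.

On the other hand $A(\Q)[2]=0$, since there is no rational $30$-isogeny. So $H_2$ generates a cubic subfield $L\subseteq K$, whose Galois closure contains $\sqrt{-2}$ by \eqref{twists}. The Galois closure of a cubic field has at most one quadratic subfield, so $L\not\cong L'$. This contradicts Section \ref{basic}.
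\end{proof}

Finally we realize the five groups that do not occur in degree $2$ or $3$. The curve in (a), and the maximality argument and first three constructions in (b), are those of \cite{DGJ}.

\begin{theorem}\label{exist}\leavevmode
\begin{enumerate}
\item[(a)] $(30)\in\Phi_\Q(6)$.
\item[(b)] The groups $(2,18)$, $(3,9)$, $(3,12)$ and $(6,6)$ belong to $\Phi_\Q^\infty(6)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $E$ be \texttt{50b1} and let $Q$ be a point of order $2$; we have just seen that $Q$ has degree $3$. Over the sextic field $K=\Q(\sqrt5,Q)$ we have $(30)\subseteq H$. Modulo $29$ we have $5\equiv11^2$, and $\Delta=-2\cdot20^2$ is a nonsquare, so the $2$-division cubic has a simple root. By Hensel's lemma $K$ embeds in $\Q_{29}$. Hence $H$ injects into $E(\F_{29})$, which has at most $40$ elements by Hasse's bound. So $H=(30)$.

(b) Choose $E$ and $n$ according to a column of the following table.
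\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
E(\Q)_{\tors}&(9)&(9)&(12)&(2,6)\\
n&2&3&3&3\\\hline
T&(2,18)&(3,9)&(3,12)&(6,6)
\end{array}
\]
The group $\Aut(E[2])$ has order $6$, and so does the stabilizer of a nonzero point in $\Aut(E[3])$. Thus $\Q(E[n])$ has degree dividing $6$ and lies in a sextic field $K$, over which $T\subseteq H$. By Theorem \ref{kubert} there are infinitely many choices of $j(E)$ outside the finite set $J_\Q(6)$. For these, $H$ is in the list \eqref{six}. No group in that list properly contains $T$, so $H=T$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $S$ be the set claimed to equal $\Phi_\Q^\star(6)$. It is obtained from \eqref{six} by removing
\begin{itemize}
\item $(11),(17),(19),(22),(27)$, which are excluded by Proposition \ref{odd}, and
\item $(20),(24),(26),(28),(2,16),(2,20),(4,8)$, which are excluded by Proposition \ref{even}.
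\end{itemize}
Hence $\Phi_\Q^\star(6)\subseteq S$. For the converse, note that
\[
S=\Phi_\Q(2)\cup\Phi_\Q(3)\cup\{(30),(2,18),(3,9),(3,12),(6,6)\}.
\]
Let $k$ be a field of degree $d\in\{2,3\}$. It lies in infinitely many sextic fields $K$, and $[K:k]$ is prime. If $E(K)_{\tors}\ne E(k)_{\tors}$, then $K=k(P)$ for a torsion point $P$ of degree at most $6$. Torsion points have bounded height, so a given $E$ has only finitely many such points. Thus $E(K)_{\tors}=E(k)_{\tors}$ for some $K$. This shows that $\Phi_\Q(d)\subseteq\Phi_\Q(6)$ and $\Phi^\infty_\Q(d)\subseteq\Phi^\infty_\Q(6)$.

With Theorem \ref{exist} we conclude that $\Phi_\Q^\star(6)=S$, and with \eqref{inf} that every group in $S$ other than $(15)$, $(21)$ and $(30)$ lies in $\Phi_\Q^\infty(6)$. Theorem \ref{finite} gives (i)--(iii), and so shows that these three groups do not. The inclusion $\Phi_\Q^\infty(6)\subseteq\Phi_\Q^\star(6)$ and the assertion about $J_\Q(6)$ hold by definition.
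\end{proof}

\end{document}
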